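\documentclass[leqno,12pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsfonts,amsmath,amssymb}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\tO{\widetilde{O}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\conv}{conv}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}

\title{Order Type Isomorphism in $o(n^d)$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The order type of $n$ points in $\R^d$ records the orientation of each of their $(d{+}1)$-tuples. Aloupis, Iacono, Langerman, \"Ozkan and Wuhrer showed how to test two order types for isomorphism in $O(n^d)$ time, which is optimal if the points are seen only through orientation queries. We show that access to the coordinates helps, in every fixed dimension and without assuming general position. For polynomially bounded integer coordinates, a randomized word-RAM algorithm decides isomorphism and finds the automorphism group in time $n^d(\log\log n)^{O(1)}/\log^{d-1}n$. For real coordinates, $O(n\log(nB))$ sign tests of constant-degree polynomials determine the entire order type, where the nonzero orientation determinants lie between $2^{-B}$ and $2^B$ in absolute value. This number of tests is optimal for coordinates with polynomially many bits. An $o(n^d)$ bound for all real inputs remains open.
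\end{abstract}

\section{Introduction}

Much of computational geometry rests on a single test. For $p\in\R^d$ write $\bar p=(1,p)$. The \emph{orientation} of $d{+}1$ points is
$$\nabla(p_0,\ldots,p_d)=\sign\det(\bar p_0,\ldots,\bar p_d).$$
The restriction of $\nabla$ to a set $P$ of $n$ points is the \emph{order type} of $P$, in the terminology of Goodman and Pollack~\cite{GP83}. It forgets the magnitudes of the determinants and keeps their signs.

Order types carry little information. For fixed $d$ there are only $2^{O(n\log n)}$ of them~\cite{GP86}. Yet the standard way to find one is to build the dual hyperplane arrangement, which takes $\Theta(n^d)$ time~\cite{EOS}. In this paper we use the forgotten magnitudes to find the signs faster.

\paragraph{Isomorphism.}
An \emph{isomorphism} from $P$ to $Q$ is a bijection that preserves $\nabla$. Those from $P$ to itself form the group $\Aut(P)$. Goodman and Pollack~\cite{GP83} decided isomorphism in $O(n^{\lfloor 3d/2\rfloor})$ time. Aloupis et al.~\cite{AILOW} reduced this to $O(n^d)$, with an algorithm that also yields the automorphism group and a canonical labeling, and that applies to abstract order types. To our knowledge, theirs is still the best bound. By an adversary argument of Erickson and Seidel~\cite{ES}, it is optimal among algorithms that only query $\nabla$. For algorithms that may compute with the coordinates, counting gives no more than $\Omega(n\log n)$.

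\paragraph{Beyond orientation queries.}
For linear predicates, richer operations are known to help. Baran, Demaine and P\u{a}tra\c{s}cu~\cite{BDP} saved logarithmic factors for integer 3SUM by hashing and word packing, and Chan~\cite{Chan} obtained such savings for several geometric problems. Kane, Lovett and Moran~\cite{KLM} gave decision trees of near-linear depth for 3SUM, and Alman and Vassilevska Williams~\cite{AV} recently solved it in truly subquadratic time. The known reductions go from 3SUM to orientation problems, so these results give no algorithm for order types. Hashing modulo small primes does combine with cuttings when the only question is whether an integer determinant vanishes, and we claim no novelty for that question. However, a residue does not reveal a sign.

For order types, Cardinal, Chan, Iacono, Langerman and Ooms~\cite{CCILO} used cuttings and lookup tables to obtain an encoding of subquadratic size in the plane. Building it takes quadratic time. They single out the existence of a subquadratic constant-degree algebraic decision tree, even for detecting a collinear triple, as a major open problem. Barba et al.~\cite{Barba} found such trees for points on a few algebraic curves. Grigoriev~\cite{Gri} showed that the signs of any family of polynomials can be found with a number of tests logarithmic in the number of outcomes. His tests are products of many members of the family, so their degree is unbounded.

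\paragraph{Our results.}
Fix $d\ge2$. For points with integer coordinates bounded by a polynomial in $n$, we decide isomorphism and compute generators of the automorphism group in expected time
$$O\!\left(\frac{n^d(\log\log n)^{O(1)}}{\log^{d-1}n}\right)$$
on the word RAM, with error probability at most $1/n$ (Theorem~\ref{thm:main}). This appears to be the first $o(n^d)$ bound in any dimension. Along the way we reduce isomorphism to $O(\log n)$ comparisons of labeled order types (Lemma~\ref{lem:reduction}).

If only the tests made on the input are counted, the saving is much larger. Let $B\ge2$ be such that every nonzero orientation determinant of a real point set has absolute value in $[2^{-B},2^B]$. Then $O(n\log(nB))$ sign tests of polynomials of degree at most $2d$ determine the order type (Corollary~\ref{cor:tree}). They therefore also determine a canonical labeling and the automorphism group. For rational coordinates with $n^{O(1)}$ bits this is $O(n\log n)$, which meets the counting bound in every dimension. It is still $O(n^{2-\varepsilon})$ for coordinates with $2^{n^{1-\varepsilon}}$ bits. Our tests may involve all the points, whereas those of~\cite{Barba} involve a constant number.

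These results fall short of the statement one would most like, namely time $O(n^{d-\varepsilon})$ for arbitrary real coordinates. The saving in time is polylogarithmic. The decision tree depends on $\log B$, so the problem in~\cite{CCILO} stays open for unrestricted real inputs. Also, unlike~\cite{AILOW}, the word-RAM algorithm does not produce a canonical labeling.

\section{Preliminaries}\label{sec:prelim}

This section fixes the models and states the known tools that we use. Point sets consist of distinct points and affinely span $\R^d$; if a set does not span, then $\nabla$ vanishes on it and the problem is trivial. A \emph{labeling} of $P$ is a bijection $\rho:[n]\to P$, and $\nabla\circ\rho$ is the corresponding \emph{labeled order type}.

\paragraph{Models.}
An \emph{algebraic decision tree} branches on the signs of real polynomials in the input, and its cost is the number of tests. The \emph{word RAM} has words of $\Theta(\log n)$ bits, the usual arithmetic and bitwise operations, and random bits. We write
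$$\ell=\log_2n,\qquad \kappa=\log_2\ell,$$
and $\tO$ hides factors $\kappa^{O(1)}$. An integer is \emph{short} if it has $O(\ell)$ bits, with a constant fixed in advance. Arithmetic on short integers takes constant time.

\paragraph{Sign vectors.}
The \emph{sign vector} of $f_1,\ldots,f_M$ at $x$ is $(\sign f_i(x))_i$.

\begin{proposition}[\cite{BPR}, Chapters 7 and 13]\label{prop:signs}
A family of $M\ge2$ polynomials of degree at most $D$ has $(MD)^{O(k)}$ sign vectors on $\R^k$. If the coefficients are $\tau$-bit integers, these vectors can be listed in $(MD)^{O(k)}\tau^{O(1)}$ time.
\end{proposition}

\paragraph{Cuttings.}
Let $X$ be a set of $N$ hyperplanes in $\R^d$, at most $d$ of which pass through any point, and let $\Sigma$ be a simplex. Given $m\ge1$, choose $r=\lceil N/m\rceil$ of the hyperplanes at random. The bottom-vertex triangulation of their arrangement inside $\Sigma$ has $O(r^d)$ simplices, adds no vertices, and is built in $O(r^d)$ time~\cite{Edel}. For each closed simplex $\Delta$, let $K_\Delta$ be the set of hyperplanes of $X$ that meet it. The moment bound of Clarkson and Shor~\cite{CS} gives
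\begin{equation}\label{eq:cs}
\sum_\Delta\bigl(1+|K_\Delta|/m\bigr)^{d+1}=O(r^d)
\end{equation}
in expectation. That bound counts the hyperplanes that meet the interior of $\Delta$. Any other member of $K_\Delta$ passes through a vertex of $\Delta$, so there are only $O(1)$ of them.

To compute the lists, locate each hyperplane on the $O(r)$ pieces of the edges of $\Sigma$, and search from there through adjacent simplices. We resample until \eqref{eq:cs} holds, and call the result an \emph{$m$-cutting}. The expected time is $O(mr^d)$. If $X$ and $\Sigma$ are given by short integers, so are the facets of every $\Delta$.

\paragraph{Packed arrays.}
Records of $O(\kappa)$ bits can be stored $\Theta(\ell/\kappa)$ to a word. An array of $z=\ell^{O(1)}$ such records can be sorted in $\tO(1+z/\ell)$ time~\cite{AH}. With lookup tables built in $O(n)$ time, a scan with $O(\kappa)$ bits of state takes the same time. We use three consequences.

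First, a packed matrix can be transposed within this bound, by sorting.

Second, let $A$ be a matrix over $\F_3$ whose rows, columns and nonzero entries number $z=\ell^{O(1)}$ in total. After $\tO(z)$ preprocessing, $A$ can be applied to a packed vector in $\tO(1+z/\ell)$ time. Sort the entries of $A$ by column together with those of the vector, and multiply in a scan. Then sort by row and add in a second scan.

Third, for a constant $C$, a short integer can be converted in $\tO(1)$ time to the packed list of its residues modulo the primes below $C\ell$. If $C$ is large enough, it can also be recovered from that list in $\tO(1)$ time. Indeed, the primes fall into $O(1)$ groups whose residues occupy at most $\ell/10$ bits each. A table handles each group, and the Chinese remainder theorem combines them.

\section{Decision trees}

One polynomial can check a guess for all the determinants at once, provided the guess includes their magnitudes. Guesses of this kind are still few, so we can search among them in the manner of the halving algorithm~\cite{Lit}.

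\begin{theorem}\label{thm:tree}
Let $f_1,\ldots,f_M$ be real polynomials of degree at most $D$ in $k$ variables, and let $M,B\ge2$. There is a decision tree of depth $O(k\log(MDB))$, with tests of degree at most $2D$, that on every $x\in\R^k$ either outputs the sign vector at $x$ or reports failure. It does not fail if all nonzero values $|f_i(x)|$ lie in $[2^{-B},2^B]$.
\end{theorem}

\begin{corollary}\label{cor:tree}
The labeled order type of any $n$ points in $\R^d$ can be determined with $O(n\log(nB))$ tests of degree at most $2d$, where $B\ge2$ is such that all nonzero orientation determinants have absolute value in $[2^{-B},2^B]$. The value of $B$ need not be known.
\end{corollary}

For the corollary, apply the theorem with $k=dn$ and the bounds $n,n^2,n^4,\ldots$ in place of $B$, until it succeeds. The costs form a geometric series. Conversely, $n$ integer points on the moment curve have only $n^{O(1)}$ automorphisms (see Section~\ref{sec:iso}). Their labelings give $n!/n^{O(1)}$ labeled order types, so $\Omega(n\log n)$ tests are needed to tell these apart. We now prove the theorem.

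\paragraph{Guesses.}
Call $x$ \emph{admissible} if it satisfies the condition in the last sentence of the theorem. Let $\epsilon=1/(3000M)$. Let $Y$ consist of $0$ and the numbers $\pm2^{-B}(1+\epsilon)^j$, $j\ge0$, of absolute value at most $2^B$. Then $|Y|=O(MB)$.

For admissible $x$, let $h(x)\in Y^M$ be obtained by rounding each $f_i(x)$ toward zero to an element of $Y$. This vector is determined by the signs of the polynomials $f_i-a$, $a\in Y$. By Proposition~\ref{prop:signs} there are $(MDB)^{O(k)}$ such vectors.

The tree maintains a set $\cH$ of guesses, initially all of them, and never discards $h(x)$ when $x$ is admissible. It reports failure if $\cH$ becomes empty. We show that with at most two tests it either stops or discards a $1/30$ fraction of $\cH$. This gives the stated depth.

Let $a_i$ be a median of the $i$th coordinates of the vectors in $\cH$, and let $s_i=\max(|a_i|,2^{-B})$. Define
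$$g_i(x)=\frac{f_i(x)-a_i}{s_i},\qquad u_i(h)=\frac{h_i-a_i}{s_i}.$$
If $h=h(x)$, then $|f_i(x)-h_i|\le\epsilon|h_i|\le\epsilon s_i(|u_i(h)|+1)$. In the Euclidean norm this gives
\begin{equation}\label{eq:round}
\|g(x)-u(h)\|\le\epsilon\bigl(\|u(h)\|+\sqrt M\bigr).
\end{equation}

\paragraph{The first test.}
Test whether $\|g(x)\|^2<1$. If so, $f_i(x)$ has the sign of $a_i$ whenever $a_i\ne0$, and $|f_i(x)|<2^{-B}$ whenever $a_i=0$. We then test whether $\sum_{i:a_i=0}f_i(x)^2=0$, and accordingly output the signs of the $a_i$ or report failure. An admissible $x$ passes this last test.

Otherwise, call $h$ \emph{near} if $\|u(h)\|\le1/2$, and \emph{far} if not. By \eqref{eq:round}, $h(x)$ is not near. If at least a tenth of $\cH$ is near, we discard the near guesses and the step is complete.

\paragraph{The second test.}
Now at least $9/10$ of $\cH$ is far. Put $\hat u(h)=u(h)/\|u(h)\|$ for far $h$, and $\hat u(h)=0$ for near $h$. Let $h$ be uniform in $\cH$. By the choice of $a_i$, the coordinate $\hat u_i$ is positive with probability at most $1/2$ and negative with probability at most $1/2$. Cauchy--Schwarz, applied to its positive and negative parts, gives $(\E\hat u_i)^2\le\frac12\E\hat u_i^2$. Hence $\|\E\hat u\|^2\le1/2$.

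Take independent uniform $h,h'\in\cH$ and a standard Gaussian vector $\gamma\in\R^M$. As in~\cite{GW}, the hyperplane $\gamma^\perp$ separates two unit vectors at angle $\theta$ with probability $\theta/\pi\ge(1-\cos\theta)/\pi$. So with probability at least
$$\frac{(9/10)^2-\|\E\hat u\|^2}{\pi}>0.098,$$
both guesses are far and $\gamma^\perp$ separates $\hat u(h)$ from $\hat u(h')$. For a unit vector $v$ we have $\Pr[|\langle\gamma,v\rangle|\le0.01]\le0.01$. Also, $\Pr[\|\gamma\|>10\sqrt M]\le0.01$. After removing these three events, a probability of at least $0.068>1/15$ remains.

It follows that for some $\gamma$ with $\|\gamma\|\le10\sqrt M$, the fractions $\alpha_\pm$ of guesses with $\pm\langle\gamma,\hat u(h)\rangle>0.01$ satisfy $2\alpha_+\alpha_-\ge1/15$. In particular, both are at least $1/30$.

If $h=h(x)$ is far, then \eqref{eq:round} gives $\|g(x)-u(h)\|\le3\epsilon\sqrt M\|u(h)\|$, and so
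$$|\langle\gamma,g(x)-u(h)\rangle|\le30\epsilon M\|u(h)\|=0.01\|u(h)\|.$$
Thus the sign of $\langle\gamma,g(x)\rangle$ rules out one of the two groups. This completes the proof of Theorem~\ref{thm:tree}.

\section{Small instances}\label{sec:small}

On a RAM, the tree above can be stored only for instances with about $\ell$ variables. Even then it is too slow, since it makes about $\ell$ successive tests and each costs about $\ell$ lookups. Word packing lets us make about $\ell$ \emph{simultaneous} tests for the price of one. We therefore need a strategy with very few rounds.

\begin{theorem}\label{thm:small}
Let $f_1,\ldots,f_M$ be integer polynomials in $k=O(\ell/\kappa^5)$ variables, where $M=\ell^{O(1)}$. Suppose each has constant degree, $O(1)$ terms and constant coefficients. Let $\mathcal S$ be the list of their sign vectors on $\R^k$. After $O(n)$ expected preprocessing time, the position in $\mathcal S$ of the sign vector at any given vector $x$ of short integers can be found in $\tO(\ell)$ expected time. The answer is always correct, and the expectation is over the preprocessing.
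\end{theorem}

Each value $y_i=f_i(x)$ will have an estimate and a radius, updated as in noisy binary search~\cite{FRPU}. In each round we sample the indices whose estimates are poor and fit a guess to the sample, as in boosting~\cite{FS}. The sampler is a variant of precision sampling~\cite{AKO}.

\paragraph{Guesses.}
There will be $T=\lceil\log_{4/3}(2M)\rceil=O(\kappa)$ rounds. Let $b=2T+2$, and let $V=n^{O(1)}$ be a power of two bounding all $|y_i|$. Let $Y$ be the set of integers in $[-V,V]$ of the form $\pm u2^j$ with integers $0\le u<2^{b+1}$ and $j\ge0$. Then $|Y|=\ell^{O(1)}$.

Write $[y]$ for $y$ rounded toward zero to an element of $Y$. Write $\langle y\rangle$ for the largest power of two that is at most $\max(|y|,1)$. For an integer $y\in[-V,V]$ we have $\langle[y]\rangle=\langle y\rangle$ and $|y-[y]|\le2^{-b}\langle y\rangle$.

Let $\cH$ be the set of vectors $([f_i(x')])_i$ for $x'\in\R^k$. By Proposition~\ref{prop:signs}, both $\cH$ and $\mathcal S$ have size $2^{O(k\kappa)}$ and can be listed in $n^{o(1)}$ time.

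\paragraph{Estimates and radii.}
We measure errors by
$$e(a,y)=\frac{|y-a|}{\langle a\rangle},\qquad\delta(a,y)=\min\bigl(1,e(a,y)\bigr).$$
If $a$ and $y$ are integers and $e(a,y)<1$, then they have the same sign. Index $i$ holds an estimate $a_i\in Y$ and a radius $r_i\le1$ that is a power of two. Initially $a_i=0$ and $r_i=1$. Each round produces a guess $h\in\cH$, and every index is updated by the following rule.
\begin{quote}
If $\delta(a_i,h_i)\le5r_i^2$, \emph{accept}: replace $a_i$ by $h_i$ and halve $r_i$.\\
Otherwise, \emph{reject}: keep $a_i$ and double $r_i$.
\end{quote}
Rejection requires $r_i\le1/4$, so radii never exceed $1$. They also stay at least $2^{-T}$, and hence $2^{-b}\le r_i^2/4$ throughout. Define the potentials
$$\phi_i=\max\bigl(r_i,\ \delta(a_i,y_i)/r_i\bigr),\qquad\Phi=\sum_i\phi_i.$$
Initially $\Phi=M$. The algorithm does not know these quantities.

\begin{lemma}\label{lem:update}
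An update multiplies $\phi_i$ by at most $24$. If $h_i=[y_i]$, it multiplies $\phi_i$ by at most $1/2$.
\end{lemma}
\begin{proof}
Drop the index $i$, and let $\phi'$ be the new potential. Rejection gives $\phi'\le2\phi$. Acceptance with $r\ge1/2$ gives $\phi'\le2/r\le8\phi$. Acceptance with $r\le1/4$ means that $e(a,h)\le5r^2<1/2$, and so $\langle h\rangle\ge\langle a\rangle/2$. Then $\delta(h,y)\le2\delta(a,y)+10r^2$, which gives $\phi'\le4\delta(a,y)/r+20r\le24\phi$.

Now let $h=[y]$. On acceptance, $\delta(h,y)\le2^{-b}\le r^2/4$, so $\phi'=r/2\le\phi/2$. On rejection, we claim that $\delta(a,y)\ge4r^2$. If not, then $e(a,y)<4r^2<1$, so $|y|<3\langle a\rangle$ and
$$e(a,h)<4r^2+3\cdot2^{-b}<5r^2,$$
contrary to rejection. By the claim, $\phi=\delta(a,y)/r$ and $\phi'=\delta(a,y)/(2r)$.
\end{proof}

\paragraph{Sampling the errors.}
Write $e_j=e(a_j,y_j)$. A \emph{trial} selects $O(\kappa)$ indices as follows. It first draws one index $i$ with probability proportional to $r_i$. Then it considers each power of two $\Lambda$ in $[2^{-T},2^{T+3}M]$. For each, it draws independent weights $w_j\in\{0,1,2,4,\ldots,2^b\}$ with
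$$\Pr[w_j\ge t]=\min\bigl(1,\ 1/(r_j\Lambda t)\bigr)\qquad(t=1,2,4,\ldots,2^b),$$
and sets $z_j=(w_je_j)^2$. For each binary digit position of the indices, it compares the sum of the $z_j$ whose index has digit $1$ with the sum of those whose index has digit $0$. The winning digits spell a number, which is selected if it is a valid index.

If $z_i>\sum_{j\ne i}z_j$, we say that $i$ \emph{dominates}, and then $i$ is selected. Every comparison is the sign of a polynomial in $x$, because $e_j^2=(f_j(x)-a_j)^2/\langle a_j\rangle^2$. After multiplication by $V^2$, this polynomial has integer coefficients and takes a short value.

\begin{lemma}\label{lem:trial}
For every $E\subseteq[M]$, a trial selects an element of $E$ with probability at least $\sum_{i\in E}\phi_i/(33\Phi)$.
\end{lemma}
\begin{proof}
Put $\delta_j=\min(1,e_j)$ and $\psi_j=\delta_j/r_j$. Since $2^{-T}\le\Phi\le2^TM$, the trial uses a value $\Lambda$ with $4\Phi\le\Lambda<8\Phi$. Fix that value.

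For $0<s\le1$ we have $\Pr[z_j\ge s]\le\psi_j/(\Lambda\sqrt s)$. When $e_j\ge1$, this follows from $\Pr[w_j\ge1]\le1/(r_j\Lambda)$. When $e_j<1$, it follows from the bound $\Pr[w_j\ge t]\le1/(r_j\Lambda t)$, valid for all real $t>0$. Integrating over $s$ gives $\E\min(1,z_j)\le2\psi_j/\Lambda$. These bounds sum to at most $1/2$. By Markov's inequality, $\Pr[\sum_{j\ne i}z_j<1]\ge1/2$ for every $i$.

Suppose $\psi_i>r_i$. Then $\delta_i>2^{-b}$, so the least power of two $t\ge1/\delta_i$ is at most $2^b$. Therefore
$$\Pr[z_i\ge1]\ge\Pr[w_i\ge t]\ge\psi_i/(2\Lambda).$$
By independence, $i$ dominates with probability at least $\psi_i/(4\Lambda)\ge\phi_i/(32\Phi)$. These events are disjoint for different $i$.

If instead $\psi_i\le r_i$, then $\phi_i=r_i$, and the first draw selects $i$ with probability at least $\phi_i/\Phi$. Finally, either the indices of the first kind carry at least $32/33$ of the potential of $E$, or those of the second kind carry at least $1/33$ of it. The bound follows in both cases.
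\end{proof}

\paragraph{Rounds.}
A round runs $s=\lceil3300\ln(|\cH|MT)\rceil=O(k\kappa)$ independent trials and evaluates $y_i$ exactly at every selected index. Its guess is the first $h\in\cH$ with $h_i=[y_i]$ at all these indices. Such a guess exists, since $([y_i])_i\in\cH$.

Call $h$ \emph{bad} if the indices with $h_i\ne[y_i]$ carry more than $\Phi/100$ of the potential. By Lemma~\ref{lem:trial}, a fixed bad guess survives with probability at most $(1-1/3300)^s$. So the round chooses a bad guess with probability at most $1/(MT)$. Otherwise, Lemma~\ref{lem:update} shows that the new potential is at most
$$\Phi/2+24\Phi/100\le3\Phi/4.$$

With probability at least $1-1/M$, we thus have $\Phi\le1/2$ after $T$ rounds. Since $\delta(a_i,y_i)\le\phi_i$, this implies $\sum_ie_i^2<1$. We check this inequality with one more test. If it holds, the $a_i$ have the correct signs. If it fails, we compute all the $y_i$ and look up their sign vector in a trie for $\mathcal S$. That takes $O(M)$ time, and hence $O(1)$ time in expectation.

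\paragraph{Tables.}
The \emph{history} is the sequence of guesses chosen so far. It has $O(k\kappa^2)$ bits and determines all estimates and radii. During preprocessing we make the random choices of the next round independently for every possible history. For a fixed $x$, the process then has the distribution analyzed above.

A history specifies $O(s\kappa^2)=O(k\kappa^3)$ test polynomials. We build a table indexed by a history, a prime $q<C\ell$ and the packed vector $x\bmod q$. It returns the packed values modulo $q$ of all these polynomials. Further tables give the first draws of the trials, the guess determined by the selected indices and their rounded values, and the position in $\mathcal S$ determined by a complete history. Every key and every entry has $O(k\kappa^4)=o(\ell)$ bits. So these tables are built in $n^{o(1)}$ time.

Given $x$, convert its coordinates to residues and transpose, obtaining $x\bmod q$ for every $q$. In each round, make one lookup per prime, transpose the results, and recover the exact value of every test polynomial. The transposed matrices have $\tO(\ell^2)$ entries, so a round takes $\tO(\ell)$ time. There are $O(\kappa)$ rounds, which proves Theorem~\ref{thm:small}.

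\section{Comparisons}\label{sec:compare}

To \emph{compare} labelings $\rho$ of $P$ and $\rho'$ of $Q$ is to decide whether $\nabla\circ\rho=\nabla\circ\rho'$, and if not, to return a tuple of labels on which they differ. We call such a tuple a \emph{witness}. Our structure follows~\cite{CCILO} in using cuttings whose smallest pieces point into a shared table. It is designed so that a comparison costs a factor of about $\ell$ less than the construction.

\begin{theorem}\label{thm:form}
A set $P$ of $n$ points with short integer coordinates can be preprocessed in $\tO(n^d/\ell^{d-1})$ expected time so that, given $\xi_0,\ldots,\xi_{d-1}:P\to\F_3$, the values
$$U(p)=\sum_{p_0,\ldots,p_{d-1}\in P}\nabla(p_0,\ldots,p_{d-1},p)\,\xi_0(p_0)\cdots\xi_{d-1}(p_{d-1})\ \in\F_3$$
can be computed for all $p\in P$ in $\tO(n^d/\ell^d)$ total time.
\end{theorem}

\begin{corollary}\label{cor:test}
After $P$ and $Q$ are preprocessed, two labelings can be tested in $\tO(n^d/\ell^d)$ time. If their labeled order types differ, the test finds a witness with probability at least $(2/3)^d$. It never returns a false witness.
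\end{corollary}
\begin{proof}
Choose uniformly random functions $\xi_j:[n]\to\F_3$ and transport them to both sets through the labelings. The three orientations are distinct modulo $3$. So if the labeled order types differ, then for some label $i_d$ the two values of $U$ differ by a nonzero multilinear form in $\xi_0,\ldots,\xi_{d-1}$. Such a form is nonzero at a random point with probability at least $(2/3)^d$.

Suppose we see a difference at $i_d$. Then for some $i_1,\ldots,i_{d-1}$ the sum $\sum_{i_0}\nabla(i_0,\ldots,i_d)\xi_0(i_0)$ differs between the two labelings. Once $i_2,\ldots,i_d$ are fixed, the determinant is a $2\times2$ determinant of planar projections, or is identically zero. An angular sort and prefix sums then give the sums for all $i_1$ in $O(n\ell)$ time. We thus find $i_1,\ldots,i_{d-1}$ in $O(n^{d-1}\ell)$ time, and then find $i_0$ by a scan.
\end{proof}

The rest of this section proves Theorem~\ref{thm:form}.

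\paragraph{Removing degeneracies.}
Let $P=\{p_1,\ldots,p_n\}$. For $0\le j\le d$ and $i\in[n]$, let $u_{j,i}=(1,t,\ldots,t^d)$ with $t=jn+i$. For each $\sigma\in\{-1,1\}^{d+1}$ define
$$x^\sigma_{j,i}=W^{2^j}\bar p_i+\sigma_ju_{j,i}.$$
Fix $\sigma$. Consider the determinant of any $d{+}1$ of these vectors, or of any $d$ of them with their first coordinates deleted. It is a polynomial in $W$ with short integer coefficients, and its constant term is a nonzero Vandermonde determinant. Take $W=n^{O(1)}$ so large that every such polynomial has the sign of its leading coefficient. In particular, none vanishes.

Expand $\det(x^\sigma_{0,i_0},\ldots,x^\sigma_{d,i_d})$ by multilinearity. There is a term for each set $S$ of positions in which $u$ is chosen. It carries the factor $\prod_{j\in S}\sigma_j$, and different terms have different degrees in $W$. The term $S=\emptyset$ has the highest degree and contains the original determinant. If that determinant vanishes, the leading term belongs to a nonempty $S$ that does not depend on $\sigma$, and its signs cancel when summed over $\sigma$. Therefore
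$$2^{d+1}\,\nabla(p_{i_0},\ldots,p_{i_d})=\sum_\sigma\sign\det(x^\sigma_{0,i_0},\ldots,x^\sigma_{d,i_d}).$$
As $2$ is invertible modulo $3$, we may treat each $\sigma$ separately.

\paragraph{Tasks.}
View a vector $x\in\Z^{d+1}$ as the affine function $x(v)=\langle x,\bar v\rangle$ on $\R^d$, and also as the hyperplane on which this function vanishes. Our hyperplanes form a simple arrangement. Let $\Sigma$ be a simplex with short coordinates that contains all its vertices in its interior. A tuple $J=(x_1,\ldots,x_d)$ meets in a vertex $v_J$, and for every vector $x$,
$$\det(x,J)=D_J\,x(v_J),$$
where $D_J$ is the determinant of $J$ with first coordinates deleted.

A \emph{task} consists of disjoint sets $X_0,\ldots,X_d$ of hyperplanes and a region $\Omega$. Its input is a weight $\xi(x)\in\F_3$ for each $x\in X_0\cup\cdots\cup X_{d-1}$ and an offset $c\in\F_3$. Its output at $x_d\in X_d$ is
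\begin{equation}\label{eq:task}
\sum_{\substack{x_1\in X_1,\ldots,x_{d-1}\in X_{d-1}\\ v_J\in\Omega}}
\sign(D_J)\,\xi(x_1)\cdots\xi(x_{d-1})
\Bigl(c+\sum_{x_0\in X_0}\xi(x_0)\sign x_0(v_J)\Bigr).
\end{equation}
We must evaluate the task with $X_j=\{x^\sigma_{j,i}:i\in[n]\}$, $\Omega=\R^d$ and $c=0$.

\paragraph{Splitting a task.}
Take an $m$-cutting of the $N$ hyperplanes of a task, and let $r=\lceil N/m\rceil$. For a simplex $\Delta$, let $\Delta^*$ be the set of points $v$ such that $v+(\eta,\eta^2,\ldots,\eta^d)$ is interior to $\Delta$ for all small $\eta>0$. Every vertex $v_J$ lies in exactly one $\Delta^*$, and then all members of $J$ belong to $K_\Delta$. A hyperplane outside $K_\Delta$ has constant sign on $\Delta$, so we can define
$$c_\Delta=\sum_{x\in X_0\setminus K_\Delta}\xi(x)\sign x(\Delta).$$

Divide each $X_j\cap K_\Delta$ into $\max(1,\lceil|X_j\cap K_\Delta|/m\rceil)$ chunks of size at most $m$. Every choice of one chunk for each $j$ defines a subtask with region $\Omega\cap\Delta^*$. Its offset is $c+c_\Delta$ if the chunk for $j=0$ is the first one, and $0$ otherwise. By \eqref{eq:task}, the outputs of the subtasks add up to the output of the task. By \eqref{eq:cs}, there are $O(r^d)$ subtasks.

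To compute the $c_\Delta$, fix a spanning tree of the adjacency graph of the simplices. For adjacent $\Delta$ and $\Delta'$, the difference $c_{\Delta'}-c_\Delta$ is a fixed linear form in the weights of $K_\Delta\cup K_{\Delta'}$. The value at the root is a linear form with at most $N$ terms. Since each simplex has at most $d{+}1$ neighbors, these forms have $O(mr^d)$ terms altogether.

Apart from the subtasks themselves, a query therefore needs $O(r^d)$ additions along the tree and three products with fixed matrices over $\F_3$. One matrix copies weights to the subtasks, one evaluates the linear forms, and one adds up the outputs. Each has $O(mr^d)$ rows, columns and nonzero entries.

\paragraph{Two levels.}
Let $m=\lfloor\ell/\kappa^5\rfloor$. Split the original task with an $m^2$-cutting. This gives $O(n^d/m^{2d})$ \emph{middle} tasks. Both the construction and the work per query at this level take $O(n^d/m^{2d-2})=O(n^d/m^d)$ time, without any packing.

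Split each middle task with an $m$-cutting. This takes $\tO(m^{d+1})$ expected time, including the preparation of its matrices, and gives $O(m^d)$ \emph{leaves}. A middle task has polylogarithmic size, so its matrix products can be done in packed form. The work per query in a middle task is then
$$O(m^2+m^d)+\tO(1+m^{d+1}/\ell)=\tO(m^d).$$

\paragraph{Leaves.}
Pad each set of a leaf to size $m$ with zero vectors, ignoring tuples with $D_J=0$. The leaf is then described by $O(m)$ short integers: the coefficients of its hyperplanes and of the $2(d{+}1)$ facet functions of its two simplices. We take each facet function $g$ to be positive inside its simplex.

Consider the following $O(m^{d+1})$ polynomials in these integers: all $D_J$, all $\det(x_0,J)$, all $\det(g,J)$, and the coefficients $g_1,\ldots,g_d$ of the linear part of each $g$. Their signs determine every sign in \eqref{eq:task}. They also determine whether $v_J\in\Omega$, because this holds exactly when, for every $g$, the first nonzero term of $g(v_J),g_1,\ldots,g_d$ is positive.

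The family of polynomials is the same for all leaves. During preprocessing, Theorem~\ref{thm:small} finds the position of each leaf's sign vector in $\tO(\ell)$ expected time. That position, the weights and the offset occupy $O(m\kappa)=o(\ell)$ bits. So one lookup in a shared table returns the packed output of a leaf.

There are $O(n^d/m^d)$ leaves. Preprocessing thus takes $\tO(n^d/\ell^{d-1})$ expected time, and a query takes $\tO(n^d/\ell^d)$ time. This completes the proof of Theorem~\ref{thm:form}.

\section{Isomorphism}\label{sec:iso}

\begin{theorem}\label{thm:main}
Fix $d\ge2$, and let $P,Q\subset\Z^d$ be sets of $n$ points with coordinates of absolute value $n^{O(1)}$. A randomized word-RAM algorithm decides whether $P$ and $Q$ are isomorphic, returns an isomorphism if they are, and computes generators of $\Aut(P)$. Its expected running time is $O(n^d(\log\log n)^{O(1)}/\log^{d-1}n)$, and its error probability is at most $1/n$.
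\end{theorem}

As in~\cite{GP83,AILOW}, we start from a family $\cL(P)$ of $O(n^{\lfloor d/2\rfloor})$ labelings of $P$. It will be \emph{invariant}: every isomorphism $\varphi:P\to Q$ maps $\cL(P)$ onto $\cL(Q)$ by $\rho\mapsto\varphi\rho$. In particular, $\Aut(P)$ acts freely on $\cL(P)$. We need to construct the family, and to perform each of the following operations, in $O(n^{d-1}\ell)$ time:
\begin{enumerate}
\item write down a given member of $\cL(P)$;
\item given a tuple $I$ of labels, find $\nabla(\rho I)$ for all $\rho\in\cL(P)$;
\item given an automorphism, find the permutation that it induces on $\cL(P)$.
\end{enumerate}
We use the standard fact that the order type of a spanning set determines which points lie in the convex hull of which subsets, and the faces of the hull.

\paragraph{2D.}
We use a variant of the spiral labelings of~\cite{AILOW}. Obtain convex layers $c_1,c_2,\ldots$ by repeatedly removing the vertices of the convex hull, in $O(n\ell)$ time~\cite{Cha85}. Let $p$ lie on a layer $c_j$ that is not the last. Let $\tau(p)$ be a point of $c_{j+1}$ such that no point of that layer is strictly to the right of the line from $p$ to $\tau(p)$, choosing the nearest one in case of a tie. It is found by binary search.

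For $v\in c_1$, the labeling $\rho_v$ lists the layers in order, traversing $c_j$ counterclockwise from $\tau^{j-1}(v)$. A layer with at most two points has only one cyclic order. Let $\cL(P)=\{\rho_v:v\in c_1\}$. This family is invariant, and an automorphism $g$ sends $\rho_v$ to $\rho_{g(v)}$.

A label $i$ specifies a layer $j$ and an offset within it. Working outward from $c_j$, we compute $\tau^{j-1}(v)$ for all $v\in c_1$ in $O(n)$ time, and hence all the points $\rho_v(i)$. So each of the three operations takes $O(n)$ time.

\paragraph{$\R^d$.}
For $d\ge3$ we use the flag labelings of Goodman and Pollack~\cite{GP83}. A \emph{flag} is a chain of faces $F_0\subset\cdots\subset F_d=\conv P$ with $\dim F_j=j$. There are $O(n^{\lfloor d/2\rfloor})$ flags, and they can be listed in $O(n^{d-1})$ time~\cite{GP83,Edel}.

Given a flag, choose points $b_j\in P\cap(F_j\setminus F_{j-1})$, where $F_{-1}=\emptyset$, and write $\bar p=\sum_jt_j(p)\bar b_j$. If $j$ is the least index with $p\in F_j$, then $t_j(p)>0$ and all later coordinates vanish. Sort the points lexicographically by their keys
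$$(j,\ t_{j-1}/t_j,\ \ldots,\ t_0/t_j),$$
which are distinct. A different choice of the $b_j$ replaces each $t_i$ by a positive multiple of itself plus a combination of later coordinates. This leaves the order unchanged. Moreover, the sign of $t_i(p)t_j(q)-t_j(p)t_i(q)$ is the product of two orientations: that of $(b_0,\ldots,b_d)$, and that of the same tuple with $b_i,b_j$ replaced by $p,q$. So the labeling depends only on the flag and the order type.

Let $\cL(P)$ be the set of these labelings, stored explicitly in sorted order. Its construction and the three operations take $O(n^{\lfloor d/2\rfloor+1}\ell)=O(n^{d-1}\ell)$ time.

\paragraph{Halving the orbits.}
The next lemma holds for real coordinates as well. It turns any $O(n^{d-\varepsilon})$ comparison algorithm, $0<\varepsilon<1$, into an $O(n^{d-\varepsilon}\log n)$ isomorphism algorithm.

\begin{lemma}\label{lem:reduction}
Isomorphism can be decided, and generators of $\Aut(P)$ found, with at most $\log_2|\cL(P)|+1$ comparisons and $O(n^{d-1}\ell^2)$ additional time.
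\end{lemma}
\begin{proof}
Maintain a nonempty set $C\subseteq\cL(P)$ closed under $\Aut(P)$, and a set $C'\subseteq\cL(Q)$ such that every isomorphism maps $C$ onto $C'$. Also maintain generators of a subgroup $G\le\Aut(P)$. Start with $C=\cL(P)$, $C'=\cL(Q)$ and the trivial group.

While $C$ contains more than one $G$-orbit, compare two of its members $\rho_1,\rho_2$ from different orbits. If they agree, then $\rho_2\rho_1^{-1}$ is an automorphism outside $G$. Add it to the generators, which at least doubles $|G|$. Otherwise we obtain a witness $I$, and the value of $\nabla(\rho I)$ divides $C$ into at least two nonempty parts. Replace $C$ by a smallest one, and keep the members of $C'$ that have the same value at $I$. This preserves the invariants and at least halves $|C|$.

The action is free, so there are $|C|/|G|$ orbits, and this number at least halves in every iteration. At the end, $|\Aut(P)|\le|C|=|G|$, and so $G=\Aut(P)$. All members of $C$ now give the same labeled order type. If $P$ and $Q$ are isomorphic, then $C'$ is nonempty and all its members give that labeled order type too. One comparison between any $\rho\in C$ and any $\rho'\in C'$ therefore settles the question. If they agree, $\rho'\rho^{-1}$ is an isomorphism.

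Each iteration uses $O(1)$ of the three operations, and finds the orbits by a graph search in $O(|\cL(P)|\,\ell)$ time.
\end{proof}

\paragraph{The running time.}
Preprocess $P$ and $Q$ by Theorem~\ref{thm:form}. Implement each comparison in the loop of Lemma~\ref{lem:reduction} by $O(\kappa)$ repetitions of the test in Corollary~\ref{cor:test}. With probability at least $1/2$, no comparison in the loop errs. Witnesses are always genuine, so the only possible error is to accept a generator that is not an automorphism. We restart the loop if it exceeds its iteration bound, or if a generator fails to act on $C$.

After the loop, form $O(\ell)$ random subproducts of the generators, including each generator independently with probability $1/2$. For each subproduct $g$, test a labeling $\rho$ against $g\rho$ once, and restart if a witness appears. If some generator is false, a random subproduct is not an automorphism with probability at least $1/2$~\cite{BLS}. So a false generator escapes this check with probability at most $n^{-2}$, for a suitable constant in the number of subproducts. Finally, repeat the last comparison $O(\ell)$ times, so that it too errs with probability at most $n^{-2}$.

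The expected number of runs is at most two, and the total error probability is at most $1/n$. Each run makes $O(\ell\kappa)$ tests of cost $\tO(n^d/\ell^d)$. Together with the preprocessing, the expected time is $\tO(n^d/\ell^{d-1})$. This completes the proof of Theorem~\ref{thm:main}.

\end{document}
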